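\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of anticoncentration for subgraph counts\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $H$ be a connected graph, let $0<p<1$ be a constant, and write $X_H$ for
the number of copies of $H$ in $\GG(n,p)$. Fox, Kwan and Sauermann showed that
the most likely value of $X_H$ has probability $n^{1-v(H)+o(1)}$. We give a
short, self-contained proof of this theorem. We apply the Cauchy--Schwarz
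inequality along $\Theta(\log^2 n)$ disjoint blow-ups of a subgraph of $H$,
which replaces $X_H$ by a sum of independent, identically distributed random
variables plus a small error. One further paragraph recovers the local central
limit theorem of Sah and Sawhney.
\end{abstract}

\section{Introduction}

In the random graph $\GG(n,p)$, each edge of the complete graph $K_n$ is
present with probability $p$, independently of the others. Given a fixed graph
$H$, we write $X_H$ for the number of subgraphs of $\GG(n,p)$ isomorphic to
$H$. Throughout, $p\in(0,1)$ is a constant. If $H$ has an edge, then $X_H$ is
asymptotically normal (see Ruci\'nski~\cite{Ruc88}), with standard deviation of
order $n^{v(H)-1}$.

The \emph{anticoncentration} problem asks how much probability $X_H$ can place
on a single value. Meka, Nguyen and Vu~\cite{MNV16} obtained the bound
$n^{-1+o(1)}$ from a general inequality for polynomials. For triangles and then
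for all cliques, the answer follows from local limit theorems of Gilmer and
Kopparty~\cite{GK16} and of Berkowitz~\cite{Ber18}. The correct exponent for
every connected graph was found by Fox, Kwan and Sauermann~\cite{FKS21}.

\begin{thm}\label{thm:main}
For every fixed connected graph $H$ and every fixed $p\in(0,1)$,
\[
\max_{x\in\ZZ}\Pr(X_H=x)=n^{1-v(H)+o(1)}.
\]
\end{thm}

Their proof is a long combinatorial induction over a class of vector-valued
subgraph counts. A second proof is due to Sah and Sawhney~\cite{SS22}, who
extended Berkowitz's Fourier-analytic method to obtain a local central limit
theorem for all connected $H$. They also showed that the exponent in
Theorem~\ref{thm:main} is wrong for a pair of disjoint edges. The method has
since been applied to joint subgraph counts by Sah, Sawhney and
Zhu~\cite{SSZ24}, and to cliques in sparse random graphs by Cohen Antonir,
Hoshen and Zhukovskii~\cite{CHZ26}.

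Here we give a much shorter proof of Theorem~\ref{thm:main}. It occupies
Sections~\ref{sec:tools} and~\ref{sec:blocks}, and needs only Fourier
inversion, Taylor's theorem, the inequalities of Cauchy--Schwarz and Chebyshev,
and counting. The theorem is an immediate consequence of the following bound on
the characteristic function $\varphi(t)=\E e^{itX_H}$.

\begin{prop}\label{prop:decay}
Fix $p\in(0,1)$ and a connected graph $H$ with $h\ge2$ vertices. Then
$|\varphi(t)|\le n^{-\omega(1)}$, uniformly for $n^{1-h}\log^2n\le|t|\le\pi$.
\end{prop}

Section~\ref{sec:outline} describes the proof and its debts to earlier work. In
Section~\ref{sec:local} we observe that Proposition~\ref{prop:decay} also gives
the local central limit theorem, so the $o(1)$ in Theorem~\ref{thm:main} costs
only a constant factor.

\subsection{Basic definitions and notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph
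$G$. A set $S$ of edges of $K_n$ is identified with the graph it spans, so it
has no isolated vertices. For a random variable $Y$, let
$\|Y\|_q=(\E|Y|^q)^{1/q}$. We always take $n$ to be large. Implied constants
depend only on $H$, $p$ and other parameters described as fixed, and
$n^{-\omega(1)}$ means $O(n^{-C})$ for every fixed $C$.

Theorem~\ref{thm:main} is trivial when $H$ is a single vertex, so from now on
$H$ is connected and $h=v(H)\ge2$. Let $\xi_e$ be the indicator that the edge
$e$ is present, and let $\chi_S=\prod_{e\in S}(\xi_e-p)$. Substituting
$\xi_e=p+(\xi_e-p)$ in the indicator of each copy of $H$ gives the usual
orthogonal expansion (see Janson~\cite{Jan94})
\begin{equation}\label{eq:expansion}
X_H=\sum_S c_S\chi_S,\qquad
c_S=p^{e(H)-|S|}\cdot\#\{\text{copies of $H$ in $K_n$ containing $S$}\}.
\end{equation}
The coefficient $c_S$ depends only on the isomorphism type of $S$. It is
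$\Theta(n^{h-v(S)})$ if $S$ is isomorphic to a subgraph of $H$, and zero
otherwise. If $S$ is a copy of $H$ then $c_S=1$.

\section{Discussion and main ideas of the proof}\label{sec:outline}

To bound $\varphi(t)$ we must detect fluctuations of $X_H$ of size about
$1/|t|$, which may be hidden beneath much larger ones. Berkowitz~\cite{Ber18},
developing an idea from~\cite{GK16}, removes the larger fluctuations by
\emph{decoupling}. One colours some edges of $K_n$ and applies Cauchy--Schwarz
once per colour, which deletes every term of \eqref{eq:expansion} that misses a
colour. In~\cite{Ber18,SS22} the main surviving part is viewed as a linear form
in the uncoloured edges. Its coefficients are themselves random polynomials,
and one has to prove that with overwhelming probability enough of them are
neither too large nor too small. This is done with hypercontractivity and with
different colourings for different ranges of $t$.

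We avoid this step altogether. We take a densest connected $k$-vertex subgraph
$F$ of $H$, place $m=\Theta(\log^2n)$ disjoint copies of its $s$-fold blow-up
in $K_n$, and decouple with one colour for \emph{every} edge of $F$. The main
surviving part is then an explicit sum of $m$ independent, identically
distributed random variables, each of typical size
\[
w=n^{h-k}s^{k/2},
\]
and the rest is smaller by a factor of almost $\sqrt n$. As $k$ and $s$ vary,
$w$ comes within a constant factor of every scale between $1$ and
$n^{h-1}/\log^2n$. When $|t|w$ is a small constant, each summand contributes a
constant factor less than $1$ to the characteristic function, and this can be
read off from its first few moments. The product of $m$ such factors is
$n^{-\omega(1)}$.

The tools in Section~\ref{sec:tools} are not new. Lemma~\ref{lem:moments} is a
standard moment count (compare~\cite[Section~2]{SSZ24}),
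Lemma~\ref{lem:decoupling} is Berkowitz's decoupling inequality, and
Lemma~\ref{lem:taylor} is a variant of his Taylor expansion argument. The use
of connected subgraphs of each order to reach different frequencies comes
from~\cite{SS22}. So does the use of disjoint copies of $H$ (our case $k=h$,
$s=1$) for the highest frequencies; a similar device appears in work of
Kolaitis and Kopparty~\cite{KK13} on subgraph counts modulo a prime. Our
contribution is the construction with disjoint blow-ups, which treats all the
frequencies in Proposition~\ref{prop:decay} at once.

\section{Moments, decoupling and polynomial errors}\label{sec:tools}

We begin with a bound on the moments of a piece of \eqref{eq:expansion}.

\begin{lem}\label{lem:moments}
Fix integers $1\le k\le j$ and an even integer $q\ge2$, and let $W$ be a
nonempty set of vertices of $K_n$. Let $f=\sum_S a_S\chi_S$, where $|a_S|\le1$
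and each $S$ in the sum has exactly $j$ vertices, at least $k$ of them in $W$.
Then $\|f\|_q=O\bigl(|W|^{k/2}n^{(j-k)/2}\bigr)$.
\end{lem}

\begin{proof}
Expand $\E f^q$. Each term $\E[\chi_{S_1}\dotsm\chi_{S_q}]$ has absolute value
at most $1$. It vanishes unless every edge of $S_1\cup\dots\cup S_q$, and hence
every vertex, lies in at least two of $S_1,\dots,S_q$. In that case the union
has at most $qj/2$ vertices, of which at most $q(j-k)/2$ lie outside $W$. Since
$|W|\le n$, there are $O(|W|^{qk/2}n^{q(j-k)/2})$ such vertex sets, and each
arises from $O(1)$ tuples $(S_1,\dots,S_q)$.
\end{proof}

Next, let $E_1,\dots,E_\ell$ be disjoint sets of edges of $K_n$, which we call
\emph{colour classes}, and let $\xi'$ be an independent copy of
$\xi=(\xi_e)_e$. For $J\subseteq\{1,\dots,\ell\}$, obtain $\xi^J$ from $\xi$ by
replacing $\xi_e$ with $\xi_e'$ for all $e\in\bigcup_{j\in J}E_j$. For a real
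function $f$ of $\xi$, define
\[
Df=\sum_{J\subseteq\{1,\dots,\ell\}}(-1)^{|J|}f(\xi^J).
\]
Each $\xi^J$ is distributed as $\xi$, so $\|Df\|_q\le2^\ell\|f\|_q$. Also,
\begin{equation}\label{eq:Dchi}
D\chi_S=\chi_{S\setminus(E_1\cup\dots\cup E_\ell)}(\xi)
\prod_{j=1}^{\ell}\bigl(\chi_{S\cap E_j}(\xi)-\chi_{S\cap E_j}(\xi')\bigr).
\end{equation}
In particular $D\chi_S=0$ unless $S$ meets every colour class, in which case we
call $S$ \emph{rainbow}.

\begin{lem}\label{lem:decoupling}
For every real function $f$ of $\xi$, we have
$|\E e^{if}|^{2^\ell}\le|\E e^{iDf}|$.
\end{lem}

\begin{proof}
Define $D_jf$ like $Df$ but with only the first $j$ colours, so that $D_0f=f$
and $D_\ell f=Df$. Let $\eta$ and $\eta'$ be the restrictions of $\xi$ and
$\xi'$ to $E_j$, and let $\zeta$ consist of all the other variables. We can
write $D_{j-1}f=g(\eta,\zeta)$, and then $D_jf=g(\eta,\zeta)-g(\eta',\zeta)$.
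By Cauchy--Schwarz,
\[
|\E e^{iD_{j-1}f}|^2\le\E_\zeta\bigl|\E_\eta e^{ig(\eta,\zeta)}\bigr|^2
=\E e^{iD_jf}.
\]
Apply this for $j=1,\dots,\ell$ in turn.
\end{proof}

The last lemma says that a small error of low degree cannot undo the
cancellation coming from many independent summands.

\begin{lem}\label{lem:taylor}
Consider finitely many independent $\{0,1\}$-valued random variables. Let
$Y_1,\dots,Y_m$ be real functions of pairwise disjoint sets of these variables,
each satisfying $|\E e^{iY_b}|\le\gamma$, where $0<\gamma<1$. Let $Q$ be a real
polynomial in the variables, of degree at most $d$, whose coefficients have
absolute values summing to at most $A$, where $A\ge1$. Then for every integer
$q\ge1$,
\[
\bigl|\E e^{i(Y_1+\dots+Y_m+Q)}\bigr|\le qA^q\gamma^{m-dq}+\E|Q|^q.
\]
\end{lem}

\begin{proof}
Replacing $e^{iQ}$ by $\sum_{j<q}(iQ)^j/j!$ changes the expectation by at most
$\E|Q|^q$. This sum is a combination of monomials of degree at most $dq$, whose
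coefficients have absolute values summing to at most $qA^q$. Each such monomial
$M$ satisfies $|M|\le1$ and shares variables with at most $dq$ of the $Y_b$.
The remaining $Y_b$ factor out by independence, so
$|\E[Me^{i(Y_1+\dots+Y_m)}]|\le\gamma^{m-dq}$.
\end{proof}

\section{Disjoint blow-ups: proof of Theorem~\ref{thm:main}}\label{sec:blocks}

\subsection{Preparations}

Let $m=\lfloor(\log^2n)/2\rfloor$. Our construction depends on integers
$2\le k\le h$ and $s\ge1$ with $kms\le n$, to be chosen later in terms of $t$.
We write $w=n^{h-k}s^{k/2}$. No implied constant will depend on $s$ or $t$.

Since $H$ is connected, it has a connected subgraph with $k$ vertices. Let $F$
be such a subgraph with as many edges as possible, and let $\ell=e(F)$. The
\emph{$s$-fold blow-up} of $F$ is obtained by replacing each vertex $x$ with
$s$ vertices of \emph{type} $x$, and each edge $xy$ with all $s^2$ edges
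between these two types; we give these edges the \emph{colour} $xy$. Place $m$
vertex-disjoint copies of this blow-up in $K_n$. We call them \emph{blocks},
and write $W$ for the set of their $kms$ vertices. We now have $\ell$ colour
classes, and these define the operator $D$. Choosing one vertex of each type
within a single block gives a copy of $F$ in that block, which we call a
\emph{transversal}.

\begin{lem}\label{lem:rainbow}
Every rainbow set $S$ has at least $k$ vertices in $W$. If moreover $v(S)=k$
and $c_S\ne0$, then $S$ is a transversal.
\end{lem}

\begin{proof}
As $F$ has no isolated vertices, $S$ has a vertex of every type. Suppose that
$v(S)=k$, so that $S$ has exactly one vertex $u_x$ of each type $x$. For each
edge $xy$ of $F$, the edge of colour $xy$ in $S$ must be $u_xu_y$, so $u_x$ and
$u_y$ lie in the same block. Since $F$ is connected, all the $u_x$ lie in one
block, and $S$ contains the transversal on these vertices. If $c_S\ne0$, then
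$S$ is isomorphic to a connected $k$-vertex subgraph of $H$, so by the choice
of $F$ it has no further edges.
\end{proof}

Let $c_F=\Theta(n^{h-k})$ be the common value of $c_T$ over transversals $T$. A
transversal consists of one edge of each colour, so \eqref{eq:expansion},
\eqref{eq:Dchi} and Lemma~\ref{lem:rainbow} give
\begin{equation}\label{eq:decomposition}
DX_H=Z_1+\dots+Z_m+DR,
\end{equation}
where
\[
Z_b=c_F\sum_{\substack{T\text{ transversal}\\ \text{in block }b}}\
\prod_{e\in T}(\xi_e-\xi'_e),
\qquad
R=\sum_{\substack{S\text{ rainbow}\\ k<v(S)\le h}}c_S\chi_S.
\]
The $Z_b$ are identically distributed and depend on disjoint sets of variables.

\begin{lem}\label{lem:estimates}
\begin{enumerate}
\item[(a)] There is a constant $\theta\in(0,1]$, depending only on $H$ and $p$,
such that $|\E e^{itZ_1}|\le1-\theta(tw)^2$ whenever $|t|w\le\theta$.
\item[(b)] For every fixed even $q\ge2$, we have $\|DR\|_q=O(wn^{-1/3})$.
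\end{enumerate}
\end{lem}

\begin{proof}
(a) The $s^k$ products in $Z_1$ are pairwise orthogonal, with mean zero and
variance $(2p(1-p))^\ell$. So $\E Z_1=0$ and $\E Z_1^2=\Theta(w^2)$. Since
$Z_1=c_FD\sum_T\chi_T$, Lemma~\ref{lem:moments} (with $j=k$, applied to the
$ks$ vertices of the first block) gives $\|Z_1\|_3\le\|Z_1\|_4=O(w)$. The claim
now follows from
\[
\E e^{itZ_1}=1-\tfrac12t^2\,\E Z_1^2+O(|tw|^3).
\]

(b) By Lemmas~\ref{lem:moments} and~\ref{lem:rainbow}, the terms of $R$ with
$v(S)=j$ contribute
\[
O\bigl(n^{h-j}(kms)^{k/2}n^{(j-k)/2}\bigr)=O\bigl(w\,m^{k/2}n^{(k-j)/2}\bigr)
\]
to $\|R\|_q$. This is $O(wn^{-1/3})$ for each $j>k$, and
$\|DR\|_q\le2^\ell\|R\|_q$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $n^{1-h}\log^2n\le|t|\le\pi$. We first choose $k$ and $s$ so that
\begin{equation}\label{eq:choice}
kms\le n,\qquad |t|w\le\pi,\qquad |\E e^{itZ_1}|\le\gamma,
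\end{equation}
for a constant $\gamma\in(0,1)$ depending only on $H$ and $p$.

If $|t|\le\theta$, take the least $k\ge2$ with $|t|n^{h-k}\le\theta$, and then
the greatest $s$ with $|t|n^{h-k}s^{k/2}\le\theta$. If $k=2$ then
$s\le n/\log^2n$. If $k\ge3$ then the minimality of $k$ gives $s^{k/2}<n$, so
$s<n^{2/3}$. Either way, $kms\le n$. Increasing $s$ by one would multiply $w$
by at most $2^{h/2}$, so $2^{-h/2}\theta\le|t|w\le\theta$. By
Lemma~\ref{lem:estimates}(a), $|\E e^{itZ_1}|\le1-2^{-h}\theta^3$.

If $|t|>\theta$, take $k=h$ and $s=1$, so that $F=H$ and $c_F=w=1$. Now $Z_1$
takes each of the values $\pm1$ with probability $\rho/2$, where
$\rho=(2p(1-p))^\ell\le1/2$, and is otherwise zero. So
$|\E e^{itZ_1}|=1-\rho(1-\cos t)\le1-\rho(1-\cos\theta)$. Thus
\eqref{eq:choice} holds in both cases.

Fix an even $q\ge2$ and let $Q=tDR$. This is a polynomial in $(\xi,\xi')$ of
degree at most $e(H)$. Since $\sum_Sc_S=O(n^h)$, the absolute values of its
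coefficients sum to $O(n^h)$. Also $\|Q\|_q=O(n^{-1/3})$, by
Lemma~\ref{lem:estimates}(b) and \eqref{eq:choice}. Therefore
Lemma~\ref{lem:decoupling}, \eqref{eq:decomposition} and Lemma~\ref{lem:taylor}
give
\[
|\varphi(t)|^{2^\ell}\le\bigl|\E e^{i(tZ_1+\dots+tZ_m+Q)}\bigr|
\le O(n^{hq})\,\gamma^{m-e(H)q}+O(n^{-q/3})=O(n^{-q/3}),
\]
because $\gamma^m=n^{-\omega(1)}$. As $\ell\le e(H)$ and $q$ can be arbitrarily
large, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $x\in\ZZ$, Fourier inversion, the trivial bound $|\varphi|\le1$ and
Proposition~\ref{prop:decay} give
\[
\Pr(X_H=x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-itx}\varphi(t)\,dt
=O(n^{1-h}\log^2n).
\]
For the lower bound, the $\chi_S$ are orthogonal, so \eqref{eq:expansion} gives
$\Var X_H=O\bigl(\sum_{j=2}^hn^jn^{2(h-j)}\bigr)=O(n^{2h-2})$. By Chebyshev's
inequality, some set of $O(n^{h-1})$ integers contains $X_H$ with probability
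at least $1/2$, and one of them has probability $\Omega(n^{1-h})$.
\end{proof}

\section{The local limit theorem}\label{sec:local}

Above we used only the trivial bound on $\varphi$ near the origin. Estimating
it there yields the local central limit theorem of Sah and
Sawhney~\cite{SS22}. Write $\mu=\E X_H$ and $\sigma^2=\Var X_H$.

\begin{thm}\label{thm:local}
Fix $p\in(0,1)$ and a connected graph $H$ with $h\ge2$ vertices. Uniformly for
$x\in\ZZ$,
\[
\Pr(X_H=x)=\frac{1}{\sqrt{2\pi}\,\sigma}e^{-(x-\mu)^2/(2\sigma^2)}
+O\bigl(n^{1/2-h}\log^4n\bigr).
\]
In particular, $\max_x\Pr(X_H=x)=\Theta(n^{1-h})$.
\end{thm}

\begin{proof}
Let $L=\sum_{|S|=1}c_S\chi_S$, which has variance $\Theta(n^{2h-2})$. Every $S$
with $|S|\ge2$ has at least three vertices, so by orthogonality
$\|X_H-\mu-L\|_2^2=\sigma^2-\Var L=O(n^{2h-3})$. In particular
$\sigma=\Theta(n^{h-1})$. Let $|t|\le t_0=n^{1-h}\log^2n$. As $L$ is a sum of
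$\binom n2$ independent mean-zero terms, each of size $O(n^{h-2})$, we have
\[
\E e^{itL}=\exp\bigl(-\tfrac12t^2\Var L+O(n^2|tn^{h-2}|^3)\bigr)
=e^{-\sigma^2t^2/2}+O(n^{-1}\log^6n).
\]
Hence
\[
e^{-it\mu}\varphi(t)=\E e^{itL}+O(|t|n^{h-3/2})
=e^{-\sigma^2t^2/2}+O(n^{-1/2}\log^2n).
\]
Insert this in the inversion formula. The error integrates to
$O(n^{1/2-h}\log^4n)$ over $|t|\le t_0$. The integral of $|\varphi(t)|$ over
$t_0\le|t|\le\pi$ is $n^{-\omega(1)}$ by Proposition~\ref{prop:decay}, and so
is the integral of $e^{-\sigma^2t^2/2}$ over $|t|\ge t_0$. What remains is
$\frac1{2\pi}\int_{-\infty}^{\infty}e^{-it(x-\mu)-\sigma^2t^2/2}\,dt$, which is
the stated main term.
\end{proof}

\section{Concluding remarks}

Fox, Kwan and Sauermann~\cite{FKS21} also asked about random hypergraphs. For a
connected $r$-uniform hypergraph $H$ with $h$ vertices and at least one edge,
the proof above gives
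\[
\max_{x\in\ZZ}\Pr(X_H=x)=n^{r/2-h+o(1)}
\]
in the binomial random $r$-uniform hypergraph. The variance is now
$O(n^{2h-r})$, and the only other change is in the parameters. Take
$m=\lfloor(\log^2n)/r\rfloor$ and $|t|\ge n^{r/2-h}\log^rn$, and let $k$ range
over the orders of connected subhypergraphs with at least one edge. We need
only recheck that $kms\le n$ when $|t|\le\theta$. If $k=r$ then
$s\le n/\log^2n$. Otherwise, growing $F$ one edge at a time shows that there is
an allowed order $k'$ with $r\le k'<k$ and $k-k'\le r-1$. Then
$k-k'\le(k-1)/2$, and the minimality of $k$ gives $s^{k/2}<n^{k-k'}$, so
$s<n^{1-1/k}$.

Our argument treats $p$ as a constant throughout. When $p\to0$, the variance of
a block and the size of the error both involve powers of $p$, and it would be
interesting to know whether disjoint blow-ups can simplify or extend the
results of~\cite{CHZ26}.

\end{document}
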